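\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\lam{\lambda}
\def\half{\tfrac{1}{2}}
\def\quart{\tfrac{1}{4}}
\def\mch{m_{H^\pm}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Exact Vacuum Condition and a Sharp Bound\\
on the Charged Higgs Mass in the Next-to-MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Next-to-MSSM the electroweak vacuum need not be the global minimum of the
Higgs potential. We determine when it is, at the tree level, allowing for CP
violation and charge-breaking directions. We first prove a closed-form upper
bound on the charged Higgs mass which is independent of $A_\kappa$ and reduces to
$\mch\lesssim\sqrt2\,\mu\tan\beta$ at large $\tan\beta$. Unlike the bound of
Funakubo and Tao, it stays finite in the MSSM limit, where we show that it is
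optimal. We then give a necessary and sufficient condition for the vacuum to be
the global minimum. It consists of one inequality among the parameters and the
non-negativity of one explicit function of a single real variable.
\end{abstract}

\section{Introduction}

The supersymmetric Higgs mass $\mu$ of the MSSM has to lie near the
SUSY-breaking scale, although nothing in that model ties the two together.
The Next-to-MSSM (NMSSM) generates $\mu$ from the expectation value of a singlet
superfield $N$ \cite{fayet,review}. Its $Z_3$-symmetric Higgs superpotential is
\begin{equation}
W=-\lam NH_dH_u-\tfrac13\kappa N^3 .
\end{equation}
The accompanying cubic soft terms can produce minima deeper than the electroweak
vacuum. We call the vacuum \emph{stable} if it is a global minimum of the
tree-level Higgs potential.

Funakubo and Tao \cite{tao,ft} compared the vacuum with the origin of field space
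and obtained an upper bound on the charged Higgs mass $\mch$. Their bound depends
on $A_\kappa$. It diverges in the MSSM limit, in which the singlet expectation
value $v_n$ grows with $\lam v_n$ and $\kappa v_n$ fixed. Positivity of the
neutral masses squared confines $\mch$ to a window around $\mu\tan\beta$
\cite{miller,cheung}, but this window also opens up in the MSSM limit.

Later work added necessary conditions from chosen directions in field space.
Kanehata et al.\ \cite{kanehata} and Kobayashi et al.\ \cite{kobayashi} treated
single-field, $D$-flat and $F$-flat directions for real parameters. Agashe et
al.\ \cite{agashe} analysed the competing extrema for a $125$~GeV Higgs boson, and
charge-breaking global minima were found in \cite{krauss,beuriaCB}. For a given
parameter point, stability can be decided by computing all stationary points with
Gr\"obner bases \cite{groebner} or homotopy continuation \cite{beuria}. To our
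knowledge, neither an explicit necessary and sufficient condition nor an optimal
bound on $\mch$ has been given.

We supply both. Section~2 uses the tadpole conditions to rewrite the potential.
Section~3 proves the new bound (\ref{eq:bound}), Section~4 shows that it is
optimal, and Section~5 gives the exact condition. The use of gauge-invariant
bilinears, with a Lagrange multiplier for their light cone, is borrowed from the
two-Higgs-doublet model \cite{nagel,ivanov} and was applied to the NMSSM in
\cite{groebner}. Throughout, $\lam\kappa\neq0$ and $\tan\beta>1$. The case
$\tan\beta<1$ follows by exchanging the doublets.

\section{Tadpole conditions}

In the conventions of \cite{tao,ft} the potential is
\begin{align}
V={}&|\lam n|^2(\Phi_d^\dag\Phi_d+\Phi_u^\dag\Phi_u)
 +|\lam\,\epsilon_{ij}\Phi_d^i\Phi_u^j+\kappa n^2|^2\nonumber\\
&+\frac{g_2^2+g_1^2}{8}(\Phi_d^\dag\Phi_d-\Phi_u^\dag\Phi_u)^2
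 +\frac{g_2^2}{2}|\Phi_d^\dag\Phi_u|^2\nonumber\\
&+m_1^2\Phi_d^\dag\Phi_d+m_2^2\Phi_u^\dag\Phi_u+m_N^2|n|^2
 -\left(\lam A_\lam n\,\epsilon_{ij}\Phi_d^i\Phi_u^j
 +\tfrac13\kappa A_\kappa n^3+{\rm h.c.}\right).
\end{align}
The vacuum is at $\Phi_d^0=v_d/\sqrt2$, $\Phi_u^0=e^{i\theta}v_u/\sqrt2$,
$n=e^{i\varphi}v_n/\sqrt2$, with $v_d=v\cos\beta$, $v_u=v\sin\beta$ and $v_n>0$.
The phases enter through
\begin{equation}
\mathcal R+i\mathcal I=\lam\kappa^*e^{i(\theta-2\varphi)},\quad
R_\lam+iI_\lam=\frac{\lam A_\lam e^{i(\theta+\varphi)}}{\sqrt2},\quad
R_\kappa+iI_\kappa=\frac{\kappa A_\kappa e^{3i\varphi}}{\sqrt2},
\end{equation}
and the charged Higgs mass is \cite{ft}
\begin{equation}
\mch^2=m_W^2-\half|\lam|^2v^2+\frac{(2R_\lam-\mathcal Rv_n)v_n}{\sin2\beta}.
\label{eq:mch}
\end{equation}
We write $\sigma=\sin2\beta$, $c=\cos2\beta$ and
\begin{gather}
h=\mch^2-m_W^2,\quad \mu^2=\half|\lam|^2v_n^2,\quad \ell=\half|\lam|^2v^2,\quad
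\rho=-\half(\mathcal R+i\mathcal I)v_n^2,\nonumber\\
\gamma_Z=m_Z^2/\ell,\qquad\gamma_W=m_W^2/\ell .
\end{gather}
The MSSM limit is $\ell\to0$ at fixed $\mu$ and $\rho$.

As field variables we take $z=\sqrt2e^{-i\varphi}n/v_n$, with $r=|z|$, and
\begin{equation}
K\pm D=2|\lam|^2\,\Phi_{d,u}^\dag\Phi_{d,u},\qquad
Q=2|\lam|^2e^{-i\theta}\epsilon_{ij}\Phi_d^i\Phi_u^j ,
\end{equation}
where the upper sign goes with $\Phi_d$. We have
$K^2-D^2-|Q|^2=4|\lam|^4|\Phi_d^\dag\Phi_u|^2$, and the doublets fill exactly the
cone $K\ge\sqrt{D^2+|Q|^2}$. Its interior consists of the charge-breaking
configurations. The vacuum is at $z=1$, $K=\ell$, $D=D_0\equiv\ell c$ and
$Q=Q_0\equiv\ell\sigma$. Stability means that
$E\equiv|\lam|^2(V-V_{\rm vac})$ is nowhere negative. Substitution gives
\begin{align}
E={}&E_0+\mu^2m_N^2r^2+|\rho|^2r^4-2\re(Cz^3)+MK+\delta D-\re(BQ)\nonumber\\
&+\quart|Q|^2+\quart\gamma_ZD^2+\quart\gamma_W(K^2-D^2-|Q|^2),
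\label{eq:E}
\end{align}
where $E_0=-|\lam|^2V_{\rm vac}$ and
\begin{gather}
M=M_0+\mu^2r^2,\qquad M_0=\half(m_1^2+m_2^2),\qquad\delta=\half(m_1^2-m_2^2),
\nonumber\\
B=Az+\rho\bar z^2,\qquad A=(R_\lam+iI_\lam)v_n,\qquad
C=\tfrac16|\lam|^2(R_\kappa+iI_\kappa)v_n^3 .
\end{gather}

The tadpole conditions state that $V$ is stationary at the vacuum. Together with
(\ref{eq:mch}) they are solved by
\begin{gather}
M_0=\half h-\mu^2,\qquad \delta=-\half(h+m_Z^2)c,\qquad
A=\half(h+\ell)\sigma-\rho,\nonumber\\
C=\zeta+|\rho|^2-\half Q_0\bar\rho,\qquad
\mu^2m_N^2=|\half Q_0-\rho|^2-\mu^2\ell+\quart h\sigma Q_0+3\zeta .
\label{eq:tadpole}
\end{gather}
These are Eqs.~(9)--(13) of \cite{ft} in our variables. The freedom left in
$A_\kappa$ is carried by the real parameter
\begin{equation}
\zeta=|\lam|^2v_n^2\left(\tfrac16R_\kappa v_n-\quart|\kappa|^2v_n^2
 -\tfrac18\mathcal Rv^2\sigma\right).
\end{equation}
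With (\ref{eq:tadpole}) the potential takes the form
\begin{align}
E={}&\left|\half(Q-Q_0\bar z)-\bar\rho(z^2-\bar z)\right|^2
 +\quart\gamma_Z(D-D_0)^2+\quart\gamma_W(K^2-D^2-|Q|^2)\nonumber\\
&+\mu^2u(K-\ell)+\half h\left[K-cD-\sigma\re(zQ)+\half\sigma Q_0u\right]+\zeta T,
\label{eq:master}
\end{align}
where
\begin{equation}
u=r^2-1,\qquad T=3r^2-2\re z^3-1=|z^2-\bar z|^2-u^2 .
\end{equation}
Indeed, the non-constant terms of (\ref{eq:master}) match those of (\ref{eq:E})
one by one, and both expressions vanish at the vacuum.

The constant term of (\ref{eq:master}) is
\begin{equation}
E_0=\quart\ell\,(m_Z^2c^2+4\mu^2-h\sigma^2)-\zeta ,
\label{eq:E0}
\end{equation}
and $E_0>0$ is precisely the upper bound of \cite{tao,ft}. Note also that $E$ is
affine in $(h,\zeta)$. With the other parameters fixed, the stable region of the
$(\mch^2,R_\kappa)$ plane is therefore convex.

\section{The restriction on the charged Higgs mass}

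Let $\rho_+=\max(\re\rho,0)=\half v_n^2\max(-\mathcal R,0)$.

\medskip\noindent{\bf Result 1.} {\it For any $A_\kappa$ and any CP phase, a stable
vacuum satisfies}
\begin{equation}
\boxed{\;\mch^2-m_W^2\le h_{\max}\equiv\frac{2\rho_+}{\sigma}
+\frac{4\mu^2}{\sigma^2}
\left[1+\sqrt{c^2+\sigma(1-\sigma)\frac{\rho_+}{\mu^2}}\,\right].\;}
\label{eq:bound}
\end{equation}
{\it In particular, for $\mathcal R\ge0$,}
\begin{equation}
\mch^2\le m_W^2+\frac{2\mu^2}{\cos^2\beta}
=m_W^2+\frac{|\lam|^2v_n^2}{\cos^2\beta}.
\label{eq:bound0}
\end{equation}

To prove this, suppose that the vacuum is stable and $h>h_{\max}$. The number
$h_{\max}$ is the larger of the two distinct roots of
\begin{equation}
\Delta(h)=(\half h\sigma-\rho_+)^2-4\mu^2(\half h-\mu^2-\rho_+),
\end{equation}
so $\Delta(h)>0$. From (\ref{eq:bound}) we also have $h>2\mu^2/\cos^2\beta$ and
\begin{equation}
0<\xi\equiv\frac{2(2\mu^2+\rho_+)}{h\sigma}<1 .
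\end{equation}
We first evaluate (\ref{eq:master}) at two points with $D=D_0$.
\begin{enumerate}
\item At $z=-1$, $K=\ell$, $Q=-Q_0$, we find $E=4(|\rho|^2+\zeta)$.
\item At $z=0$, $K=|D_0|$, $Q=0$, we find
$E=\ell\cos^2\beta\,(2\mu^2-h\cos^2\beta)-\zeta$.
\end{enumerate}
Stability thus requires
\begin{equation}
-|\rho|^2\le\zeta<0 .
\label{eq:zeta}
\end{equation}
We now construct a third point, at which $E<0$ for every $\zeta$ in this range.

Write $\rho=|\rho|e^{i\psi}$. For $j>0$ take $z=re^{i\eta}$, where
\begin{equation}
re^{3i\eta}=1+(j-2\cos\psi)e^{i\psi}.
\end{equation}
Then $u=j(j-2\cos\psi)$. With $s=(r+1)/j$ this reads $j-2\cos\psi=(r-1)s$, so that
\begin{equation}
\bar\rho(z^2-\bar z)=e^{-i\eta}|\rho|\,r(r-1)s,\qquad
T=(r-1)^2s^2(r^2-j^2).
\label{eq:singlet}
\end{equation}
For the doublets, introduce
\begin{equation}
y=\frac{\sigma(r+1)}{2+\sigma\xi(r-1)} .
\end{equation}
This is a positive increasing function of $r\ge0$, equal to $\sigma<1$ at $r=1$
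and tending to $1/\xi>1$ at infinity. Since $r^2=1+j(j-2\cos\psi)$, there is a
$j_1>0$ such that $0<y<1$ for $0<j<j_1$ and $y\to1$ as $j\to j_1$. On this
interval choose
\begin{equation}
D=D_0,\qquad Q=qe^{-i\eta},\qquad
K\pm q=\ell(1\mp\sigma)\frac{1\pm y}{1\mp y}.
\end{equation}
Here $K>0$ and $K^2-q^2=D_0^2$, so this is an allowed, neutral configuration. The
same relation turns the square bracket in (\ref{eq:master}) into
$[(q-Q_0r)^2-(K-\ell)^2]/(2\ell)$.

The definition of $y$ gives
\[
\sigma(r-1)(1-\xi y)=2(y-\sigma),\qquad\sigma(r+1)(1-\xi y)=2y(1-\sigma\xi).
\]
With $\Lambda=Q_0y/(1-y^2)>0$, the first of these relations implies
\begin{equation}
q-Q_0r=(r-1)\Lambda(y-\xi),\qquad K-\ell=(r-1)\Lambda(1-\xi y).
\label{eq:doublet}
\end{equation}
We insert (\ref{eq:singlet}) and (\ref{eq:doublet}) into (\ref{eq:master}), and
use the second relation together with
$(1-\xi y)^2-(y-\xi)^2=(1-y^2)(1-\xi^2)$. The result is $E=(r-1)^2(E_1+E_2)$, where
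\begin{align}
E_1&=\left[\half\Lambda(y-\xi)-|\rho|rs\right]^2+\zeta s^2(r^2-j^2),\\
E_2&=\Lambda y\left[\frac{2\mu^2(1-\sigma\xi)}{\sigma}
 -\frac{h\sigma(1-\xi^2)}{4}\right].
\end{align}
Both are continuous in $j$. We fix $j$ by
\begin{equation}
\half\Lambda(y-\xi)=|\rho|\,s\max(r,j).
\label{eq:match}
\end{equation}
As $j\to0$ only the right-hand side tends to $+\infty$, and as $j\to j_1$ only the
left-hand side does. Hence a solution exists, and it has $y>\xi$.

If $j\le r$, the square in $E_1$ vanishes and $E_1\le0$ by (\ref{eq:zeta}).
If $j>r$, then (\ref{eq:zeta}) and (\ref{eq:match}) give
\[
E_1\le|\rho|^2s^2\left[(j-r)^2+j^2-r^2\right]=|\rho|\,\Lambda(y-\xi)\,s(j-r).
\]
Moreover $\cos\psi=(j^2+1-r^2)/(2j)$, and therefore
\[
\cos\psi-s(j-r)=\frac{(j-r-1)^2}{2j}\ge0 .
\]
In both cases $E_1\le\rho_+\Lambda(y-\xi)\le\rho_+\Lambda y(1-\xi)$. Adding $E_2$
and inserting the value of $\xi$, we obtain
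\begin{equation}
E_1+E_2\le\Lambda y\left[\frac{2\mu^2(1-\sigma\xi)}{\sigma}+\rho_+(1-\xi)
-\frac{h\sigma(1-\xi^2)}{4}\right]=-\Lambda y\,\frac{\Delta(h)}{h\sigma}<0 .
\end{equation}
If the solution of (\ref{eq:match}) happens to have $r=1$, a small change of $j$
makes $r\ne1$ and keeps $E_1+E_2<0$. Thus $E<0$ somewhere. This contradiction
proves Result~1.

As an example, take the parameters of Fig.~1 of \cite{tao}: $\tan\beta=5$,
$v_n=300$~GeV, $\lam=0.1$ and $\kappa=\pm0.3$. The upper limit quoted there is
$400$~GeV. Here $\mu^2=450~{\rm GeV}^2$ and $\rho=\mp1350~{\rm GeV}^2$. With
$m_W=80.4$~GeV, Eq.~(\ref{eq:bound}) lowers the limit, for all $A_\kappa$, to
\begin{equation}
173~{\rm GeV}\quad(\kappa=0.3),\qquad 202~{\rm GeV}\quad(\kappa=-0.3).
\end{equation}
At large $\tan\beta$, with $\mu$ and $\rho$ fixed, the leading terms are
$h_{\max}\simeq2\mu^2\tan^2\beta+2\rho_+\tan\beta$. In this regime $\mch$ can
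exceed the preferred value $\mu\tan\beta$ of \cite{miller} by at most a factor
$\sqrt2$.

\section{The MSSM limit}

The bound (\ref{eq:bound}) does not contain $\ell$, so it survives in the MSSM
limit. We now show that it is saturated there.

\medskip\noindent{\bf Result 2.} {\it Fix $\mu$, $\beta$ and $\rho\neq0$, with either
$\mathcal I=0$ or $\mathcal R\ge0$. Let $2\mu^2/\sin^2\beta<h<h_{\max}$. Then for
all sufficiently small $|\lam|$ there is an $A_\kappa$ for which the vacuum is
stable.}

\medskip\noindent
Consequently $h_{\max}$ cannot be replaced by any smaller function of $\mu$,
$\tan\beta$ and $\mathcal Rv_n^2$.

For the proof, choose $\zeta=-(1-\alpha)|\rho|^2$ with $0<\alpha<1$, and define
\begin{equation}
S=|\rho|\sqrt{\alpha|z^2-\bar z|^2+(1-\alpha)u^2},\qquad
B_0=\half h\sigma z+\rho(\bar z^2-z).
\end{equation}
We claim that the vacuum is stable for small $\ell$ if $h>2\mu^2$ and, for some
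$\varepsilon\in(0,1)$,
\begin{equation}
|B_0|\le(1-\varepsilon)(M+S)\qquad\text{for all }z .
\label{eq:Dflat}
\end{equation}
This is a condition on the $D$-flat directions, whose importance was stressed in
\cite{kanehata,kobayashi}. Below, $L$ denotes positive constants independent of
$\ell$.

Expand (\ref{eq:master}). The $D$-dependent terms
$\quart\gamma_Z(D-D_0)^2-\half hcD$ are at least $-L\ell$, the $\gamma_W$ term is
non-negative, and $r^4\le L(1+S^2)$. Hence
\[
E\ge S^2+\quart|Q|^2+MK-|B_0||Q|-L\ell\,(1+S^2+|Q|^2).
\]
Since $M\ge M_0>0$ and $K\ge|Q|$, we have $S^2+\quart|Q|^2+MK\ge(M+S)|Q|$. Then
(\ref{eq:Dflat}) gives
\[
E\ge\varepsilon\left(S^2+\quart|Q|^2+MK\right)-L\ell\,(1+S^2+|Q|^2).
\]
For small $\ell$, $E$ can therefore be negative only where $K\le L\ell$ and
$S^2\le L\ell$. Now $S$ grows at infinity and vanishes only at $z^3=1$. By the
$Z_3$ symmetry we may take $z$ close to $1$, where $S^2\ge|z-1|^2/L$.

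In this region we use the following exact consequence of (\ref{eq:E}):
\begin{align}
E(z,K,D,Q)={}&E(z,\ell,D_0,Q_0)+E(1,K,D,Q)\nonumber\\
&+\mu^2u(K-\ell)-\re\left[(B(z)-B(1))(Q-Q_0)\right].
\label{eq:split}
\end{align}
By (\ref{eq:master}), the first term is $S^2+O(\ell)|z-1|^2$. For the second, the
cone condition gives $2K(K-cD-\sigma\re Q)\ge(D-cK)^2+|Q-\sigma K|^2$, so that
\[
E(1,K,D,Q)\ge\frac{(D-D_0)^2+(D-cK)^2+|Q-\sigma K|^2}{L\ell}.
\]
Put $X=|K-\ell|+|Q-Q_0|$. We have $c(K-\ell)=(D-D_0)-(D-cK)$ with $c\ne0$, and
$Q-Q_0=(Q-\sigma K)+\sigma(K-\ell)$. The second term is thus at least
$X^2/(L\ell)$, and (\ref{eq:split}) yields
\[
E\ge\frac{|z-1|^2}{L}+\frac{X^2}{L\ell}-L|z-1|X .
\]
This is non-negative for small $\ell$, which proves the claim.

It remains to arrange (\ref{eq:Dflat}). Since $M+S\le L(1+r^2)$, it suffices that
$M+S-|B_0|$ exceed a positive multiple of $1+r^2$. We do this in two cases, both
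of which have $h>2\mu^2$.
\begin{enumerate}
\item Let $2\mu^2/\sin^2\beta<h<2\mu^2/\cos^2\beta$, with any phase of $\rho$. Then
\[
M+S-|B_0|\ge\left[\mu^2r^2-\half h\sigma r+\half h-\mu^2\right]
-(1-\sqrt\alpha)|\rho|(r^2+r).
\]
The quadratic in brackets has discriminant
$(h\sin^2\beta-2\mu^2)(h\cos^2\beta-2\mu^2)<0$, so any $\alpha$ close enough to
$1$ will do.
\item Let $\rho>0$ and let $h$ be slightly below $h_{\max}$, so that
$\half h\sigma>\rho$. Then
\[
M+S-|B_0|\ge\left[\mu^2r^2-(\half h\sigma-\rho)r+\half h-\mu^2-\rho\right]
-(1-\sqrt{1-\alpha})\rho|u| .
\]
The discriminant is now $\Delta(h)<0$, so any $\alpha$ close enough to $0$ will do.
\end{enumerate}
The first case proves Result~2 for $\mathcal R\ge0$. For $\rho>0$ the values of
$h$ between the two cases follow from the convexity of the stable region.

\section{The complete restriction on the parameters}

We return to arbitrary $\lam$ and decide stability exactly. For a real variable
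$t$, define
\begin{align}
p_4&=\frac{|\rho|^2t}{1+t}+\frac{\mu^4}{t},&
p_3&=C+\frac{A\bar\rho}{1+t},\nonumber\\
p_2&=\mu^2m_N^2+\frac{2\mu^2M_0}{t}-\frac{|A|^2}{1+t},&
p_0&=E_0+\frac{M_0^2}{t}-\frac{\delta^2}{\gamma_Z+t},
\end{align}
with the constants given in (\ref{eq:tadpole}) and (\ref{eq:E0}). Let
\begin{equation}
P(t,r)=p_4r^4-2|p_3|r^3+p_2r^2+p_0,\qquad
r_t=\frac{3|p_3|+\sgn(t)\sqrt{9|p_3|^2-8p_2p_4}}{4p_4},
\end{equation}
where we set $r_t=0$ if this expression is not a positive real number. Finally,
put $\gamma=\min(1,\gamma_W)$, and
\begin{equation}
\tau=\frac{\gamma_Z|M_0|}{|M_0|+|\delta|}\quad(M_0<0),\qquad\tau=0\quad(M_0\ge0).
\end{equation}

\medskip\noindent{\bf Result 3.} {\it The vacuum is stable against all Higgs field
configurations, including CP-violating and charge-breaking ones, if and only if
the following two conditions hold.}
\begin{enumerate}
\item $\displaystyle E_0\ge
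\begin{cases}M_0^2/\gamma+\delta^2/(\gamma_Z-\gamma)&(\tau>\gamma),\\[2pt]
[\max(|\delta|-M_0,0)]^2/\gamma_Z&(\tau\le\gamma).\end{cases}$
\item $P(t,r_t)\ge0$ {\it for all $t\neq0$ with $t>-1$, $t>-\tau$ and
$t\ge-\gamma_W$.}
\end{enumerate}
For $\mch^2\ge m_W^2+2\mu^2$ we have $\tau=0$, and only positive $t$ occur.

Let $U(r)$ be the minimum of $E$ at fixed $|z|=r$. It exists and is continuous,
because the second line of (\ref{eq:E}) is at least $\gamma K^2/4$. Stability means
$U\ge0$. Completing the squares in (\ref{eq:E}) gives the identity
\begin{align}
E={}&F(t,z)-\frac t4\Big(K-\frac{2M}{t}\Big)^2
+\frac{\gamma_Z+t}{4}\Big(D+\frac{2\delta}{\gamma_Z+t}\Big)^2
+\frac{1+t}{4}\Big|Q-\frac{2\bar B}{1+t}\Big|^2\nonumber\\
&+\frac{\gamma_W+t}{4}(K^2-D^2-|Q|^2),
\label{eq:squares}
\end{align}
where
\begin{align}
F(t,z)&=E_0+\mu^2m_N^2r^2+|\rho|^2r^4-2\re(Cz^3)
+\frac{M^2}{t}-\frac{\delta^2}{\gamma_Z+t}-\frac{|B|^2}{1+t}\nonumber\\
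&=p_4r^4-2\re(p_3z^3)+p_2r^2+p_0 .
\end{align}
At fixed $t$, $F$ has the form of a potential for the singlet alone. Its minimum
over the phase of $z$ is $P(t,r)$. For $t>0$ we have $p_4>0$, and the minimum of
$P$ over $r\ge0$ is at $r=0$ or $r=r_t$. For $-1<t<0$ we have $p_4<0$, so $P$ is
strictly concave in $r^2$, and $r_t$ is its \emph{maximum}. We now treat three
ranges of $r$.

\paragraph{The point $r=0$.}
Here $B=0$, and $E$ is linear in $|Q|^2\in[0,K^2-D^2]$. Minimizing over $Q$ leaves
the convex function
\[
E_0+M_0K+\delta D+\quart\gamma K^2+\quart(\gamma_Z-\gamma)D^2,\qquad K\ge|D| .
\]
Its unconstrained minimum has $K>|D|$ exactly when $\tau>\gamma$. Otherwise the
minimum lies on $K=|D|$. Evaluating the two cases shows that $U(0)\ge0$ is
condition~1.

\paragraph{The range $M\ge0$.}
For $t>0$, choose $D$ and $Q$ to cancel their squares in (\ref{eq:squares}), and
take $K=\sqrt{D^2+|Q|^2}$. This shows that $U(r)\le P(t,r)$ for all $r$, whatever
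the sign of $M$. Hence condition~2 is necessary for $t>0$.

Conversely, conditions 1 and 2 give $P(t,0)\ge U(0)\ge0$ and $P(t,r_t)\ge0$, so
$F(t,z)\ge0$ for all $t>0$ and all $z$. When $M\ge0$, $E$ increases with $K$, and
it is enough to consider $K^2=D^2+|Q|^2$. There (\ref{eq:squares}) gives
$E\ge-\frac t4(K-2M/t)^2$ for every $t>0$. Take $t=2M/K$, or let $t\to\infty$ if
$K=0$, or $t\to0$ if $M=0$. In each case $E\ge0$.

\paragraph{The range $M<0$.}
This range is $r<r_c\equiv\sqrt{-M_0}/\mu$, and it exists only if $M_0<0$.

To prove necessity, take a negative $t$ allowed in condition~2. Choose the phase
of $z$ so that $F=P$, and choose $K$, $D$, $Q$ to cancel the three squares in
(\ref{eq:squares}). At $r=0$ we have $Q=0$ and $K>|D|$, because $t>-\tau$. At
$r=r_c$ we have $K=0$. At some $r\in(0,r_c]$ the configuration therefore lies on
the surface of the cone, and there $E=P(t,r)$. Stability gives
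$P(t,r_t)\ge P(t,r)\ge0$.

For sufficiency we first show that, for $0<r<r_c$,
\begin{equation}
U(r)=\sup_{t\in J}P(t,r),\qquad J=\{t:\ -1<t<0,\ t\ge-\gamma_W\}.
\label{eq:dual}
\end{equation}
Fix $z$ and optimize the sign of $D$ and the phase of $Q$. The linear terms in
(\ref{eq:E}) become $-|M|K-|\delta||D|-|B||Q|$. Thus $E$ is a convex function of
the non-negative variables $(K^2,D^2,|Q|^2)$, subject to one strictly feasible
linear constraint. Such a problem has no duality gap \cite{boyd}. Write the
multiplier as $(\gamma_W+t)/4\ge0$. By (\ref{eq:squares}), the dual function equals
$F(t,z)$ on $J$. Outside $J$ it is $-\infty$, except possibly at $t=-1$, where it
is the limit of $F$. The minimum over the doublets is therefore $\sup_JF(t,z)$.

Next, $F$ and $|B|^2$ are affine in $\omega=z^3/r^3$. Extend them affinely to the
disc $|\omega|\le1$. The extension of $|B|^2$ is non-negative, so $F$ remains
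concave in $t$. The function $\sup_JF$ is affine along each chord on which
$\re(A\bar\rho\,\omega)$ is constant, so its minimum over the disc is reached on
the circle. By the minimax theorem \cite{sion}, $\min_\omega$ and $\sup_t$ may be
exchanged for a continuous function that is convex in $\omega$ on a compact convex
set and concave in $t$ on an interval. This proves (\ref{eq:dual}).

On $J$, the function $P(t,r)$ is strictly concave in $t$ because of the term
$M^2/t$. It tends to $-\infty$ as $t\to0$. It also does so as $t\to-1$, since
$B\neq0$ for some phase of $z$. Both limits are locally uniform in $r$. Hence the
supremum is attained at a unique $t=t(r)$, which stays locally in a compact subset
of $J$. For such a maximum Danskin's theorem \cite{danskin} gives
$U'(r)=\partial_rP(t,r)|_{t=t(r)}$. Moreover $t(r)>-\tau$. Indeed, for $t\le-\tau$
in $J$ we have $|M|/|t|<|M_0|/|t|\le|\delta|/(\gamma_Z+t)$, and so
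\[
\partial_tF=-\frac{M^2}{t^2}+\frac{\delta^2}{(\gamma_Z+t)^2}
+\frac{|B|^2}{(1+t)^2}>0
\]
uniformly in the phase of $z$.

Now assume conditions 1 and 2, and suppose that $U$ is negative somewhere in
$(0,r_c)$. We already know that $U(0)\ge0$ and $U(r_c)\ge0$, so $U$ has a negative
minimum at an interior point $r_*$. With $t=t(r_*)$ we get
$\partial_rP(t,r_*)=0$, and concavity in $r^2$ forces $r_*=r_t$. Then
$P(t,r_t)=U(r_*)<0$, contrary to condition~2. This completes the proof of Result~3.

\medskip
The same identity locates the charge-breaking minima. Let $|\lam|^2\ne g_2^2/2$,
that is $\gamma_W\neq1$, and consider a local minimum in the interior of the cone.
The coefficient of $|Q|^2$ in (\ref{eq:E}) cannot be negative, so $\gamma_W<1$.
By (\ref{eq:squares}) with $t=-\gamma_W$, the value of $z$ is then a local minimum
of $F(-\gamma_W,z)$. If $z\ne0$, its phase must be such that $F=P$. But $P$ is
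strictly concave in $r^2$ and has no local minimum at $r>0$. Hence $z=0$ and
$K=-2M_0/\gamma_W$, which requires $M_0<0$. \emph{Every charge-breaking local
minimum therefore has $n=0$, and requires $|\lam|^2>g_2^2/2$ and
$\mch^2<m_W^2+2\mu^2$.} The direction $n=0$ was identified as a dangerous one in
\cite{krauss}. At the tree level there is no other.

\section{Summary}

We have solved the tree-level vacuum condition of the $Z_3$-symmetric NMSSM Higgs
sector, for any CP phase and including charge-breaking directions. A stable vacuum
obeys the bound (\ref{eq:bound}) for every $A_\kappa$. The charged Higgs boson
cannot be made arbitrarily heavy at fixed $\mu$, $\kappa v_n$ and $\tan\beta$,
however weakly the singlet couples. The bound is saturated in the MSSM limit when
$\mathcal I=0$ or $\mathcal R\ge0$. For the remaining phases, or at finite $\lam$,
the true limit can be lower, and it is fixed by the one-variable condition of
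Result~3.

Like the analytic bounds of \cite{tao,ft}, these are statements about the
tree-level Higgs potential. Sfermion directions can only add constraints. We have
not included the radiative corrections needed for a realistic Higgs mass, nor
computed the lifetime of a vacuum which violates the bound and may be long-lived.

\end{document}
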